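\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\Span}{Span}
\newcommand{\tS}{\mathrm{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dotminus}{\mathbin{\dot{-}}}

\title[Categoricity up to perturbation via Baire category]
{Separable categoricity up to perturbation via Baire category}
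\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short and direct proof of Ben Yaacov's Ryll-Nardzewski
  theorem for perturbations of unbounded metric structures.
  The approximate isomorphism between two separable models is read off
  a generic point in a closed set of distance matrices.
  Neither a reduction to bounded structures nor the bounded case of the
  theorem is used.

  We deduce the criterion of Ben Yaacov and Henson for a theory of
  Banach spaces to be separably categorical up to small perturbations
  of the norm.
\end{abstract}

\maketitle

\section*{Introduction}

A continuous theory may have several separable models, any two of which
become isomorphic after an arbitrarily small change of the structure.
Ben Yaacov characterised such theories by a topological condition on
their type spaces, first for bounded structures
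\cite[Theorem~3.5]{Pert} and then for unbounded ones
\cite[Theorem~6.9]{Unbdd}.
The case which motivated both results, going back to unpublished work of
Henson, is that of Banach spaces whose norm is allowed to vary
\cite[Corollary~7.3]{Unbdd}.
Hanson \cite{Hanson} has since extended the bounded theorem to
distortion systems.

The existing proof of the unbounded theorem has two layers.
The bounded theorem rests on omitting types and on an approximate
back-and-forth between approximately saturated models.
An unbounded structure is then made bounded by \emph{emboundment}:
functions are replaced with their graphs, a point at infinity is added,
and the metric and the predicates are changed.
Elementary classes, types, perturbation systems and the criterion itself
must all be carried across this construction.

In the present paper we dispense with both the emboundment and the
approximate back-and-forth.
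Let $A$ and $B$ be countable dense subsets of two separable models,
placed in a common extension.
To each perturbation $g$ of $A$ of size less than $\eps$ we associate
the matrix $\bigl(d(ga,b)\bigr)_{a\in A,b\in B}$, and we take the
closure of the set of these matrices.
A matrix in this closure all of whose rows and columns have infimum zero
describes a bijection between the two models.
By Baire's Theorem it is enough to treat one row or one column, and this
takes a single application of the hypothesis, to a type in a single
variable.
There are no errors to be summed, and no need to pass from one variable
to several.
Since each step involves finitely many points, unboundedness causes no
difficulty.

Several ingredients are borrowed.
Coding a map by the function $d(ga,b)$ comes from Uspenskij's work on
bi-Kat\v{e}tov functions \cite{Uspenskij}, and from the approximate
isometries with which Ben Yaacov \cite{Fraisse} simplifies the isometric
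back-and-forth.
Property \eqref{eq:Sat} below is the approximate saturation of
\cite{Pert}.
For the necessity of the criterion we keep the strategy of \cite{Pert},
which is to omit a type, and we do this by the familiar category
argument, in a form close to that of Hallb\"ack, Malicki and Tsankov
\cite[Section~3]{HMT}.

Sections~\ref{sec:Types} and~\ref{sec:Pert} recall the definitions and
derive the elementary facts we need from them.
The criterion is shown to be sufficient in Section~\ref{sec:Generic}
and necessary in Section~\ref{sec:RN}, which gives the main result,
Theorem~\ref{thm:RN}.
Banach spaces are treated in Section~\ref{sec:Banach}.

\medskip

Throughout, $T$ is a complete theory in a countable unbounded language.
As in \cite{Unbdd}, the notation is that of a single sort.
Tuples $\bar a$, $\bar b$, \ldots\ are finite and maps act on them
coordinate-wise.
The distance and the gauge of tuples are the maxima over the
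coordinates.
We write $s\wedge t=\min(s,t)$ and $s\dotminus t=\max(s-t,0)$.

\section{Types in unbounded logic}
\label{sec:Types}

We work in the logic defined in \cite[Section~2]{Unbdd}.
A structure is a complete metric space $M$ with a $1$-Lipschitz
\emph{gauge} $\nu\colon M\to\bR^+$ whose sublevel sets are bounded.
Its functions and $\bR^+$-valued predicates are bounded and uniformly
continuous on each sublevel set, with bounds and moduli prescribed by
the language.
The connectives are $1$, $+$, $\dotminus$ and halving.
One may form $\sup_x\varphi$ and $\inf_x\varphi$ only when the syntax
ensures that, for $\nu(x)$ beyond some constant, $\varphi(x,\bar y)$
agrees with a formula $\varphi(\infty,\bar y)$ of no greater complexity.
The quantifier then ranges over $M\cup\{\infty\}$.
For instance, for every formula $\chi$ and $k\in\bN$ one may quantify
over $x$ in
\begin{equation}
  \label{eq:Cut}
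  \chi_k = k(\chi\wedge1)\dotminus\nu(x),
\end{equation}
whose value at $\infty$ is zero.

A quantifier thus sees only a fixed ball and one additional value.
The usual induction therefore shows that formulae are bounded and
uniformly continuous on bounded sets.
It also gives \L o\'s's Theorem for ultra-products, whose points are
represented by families of bounded gauge.
Indeed, in the quantifier step, a family of witnesses either has bounded
gauge on a large set, and defines a point, or may be replaced with
$\infty$.

The space $\tS_n(T)$ of types of $n$-tuples in models of $T$ carries the
least topology in which all formulae are continuous.
We say that a set $C\subseteq M$ \emph{has witnesses} if, whenever
$\bar c\in C$ and $\varphi(b,\bar c)>0$ for some $b\in M$, there is such
a $b$ in $C$.
This can be arranged by closing $C$ under countably many finitary
functions.

\begin{lem}
  \label{lem:Logic}
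  Let $M\models T$.
  \begin{enumerate}
  \item The sets $[\nu(\bar x)\leq r]\subseteq\tS_n(T)$ are compact.
    In particular, $\tS_n(T)$ is locally compact and Polish.
  \item The projection to $\tS_n(T)$ of an open set
    $U\subseteq\tS_{1+n}(T)$ is open.
    If it contains the type of $\bar a\in M$, then
    $\tp(b\bar a)\in U$ for some $b\in M$.
  \item Every non-principal ultra-power of $M$ over $\bN$ is
    $\aleph_1$-saturated: a countable partial elementary map from a
    model of $T$ into it can be extended to any further point.
  \item If $C\subseteq M$ has witnesses, then $\overline C\preceq M$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (i), take ultra-products of realisations, and note that
  $\tS_n(T)$ is Hausdorff and second countable.
  For (ii), $U$ is a union of sets $[\chi>0]$, and therefore of sets
  $[\chi_k>0]$ as in \eqref{eq:Cut}.
  The formula $\sup_x\chi_k$ is positive at $\bar a$ precisely when
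  $\chi_k(b,\bar a)>0$ for some $b\in M$.
  In (iii), the new image has to satisfy countably many open conditions,
  one of which bounds its gauge.
  Any finitely many of them can be satisfied by (ii), so the usual
  diagonal choice of coordinates satisfies them all.

  Item (iv) is the Tarski--Vaught test.
  Using $\varphi\dotminus s$ and $s\dotminus\varphi$ for dyadic $s$, we
  see that $\varphi(x,\bar c)$ has the same supremum and infimum on $C$
  as on $M$, for all $\bar c\in C$.
  The formulae $d(x,f(\bar c))$ show that $\overline C$ is a
  substructure.
  It is elementary by induction on formulae, passing from parameters in
  $C$ to parameters in $\overline C$ by continuity.
\end{proof}

By (ii), if one model of $T$ is empty then all are.
The main theorem is trivial in that case, which we exclude.
We fix an $\aleph_1$-saturated model $\fM\models T$.
Every separable model embeds elementarily in $\fM$, and tuples are taken
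in $\fM$ unless stated otherwise.
For an $m$-tuple $\bar a$, the space $\tS_n(\bar a)$ is the fibre of
$\tS_{n+m}(T)$ over $\tp(\bar a)$.
By (ii) again, the coordinate projections
$\tS_k(\bar a)\to\tS_n(\bar a)$ are open, and every model containing
$\bar a$ realises a dense subset of $\tS_1(\bar a)$.

\section{Perturbations}
\label{sec:Pert}

\begin{dfn}
  \label{dfn:System}
  A \emph{perturbation system} $\fp$ for $T$ is given by a
  $[0,\infty]$-valued metric $d_\fp$ on each $\tS_n(T)$.
  Writing $p^{\fp(\eps)}=\{q\colon d_\fp(p,q)\leq\eps\}$ for
  $\eps\in\bR^+$, we require:
  \begin{enumerate}
  \item[(P1)] The set $\{(p,q,\eps)\colon d_\fp(p,q)\leq\eps\}$ is
    closed in $\tS_n(T)^2\times\bR^+$.
  \item[(P2)] For every $\sigma\colon n\to m$, the map
    $\sigma^*\colon\tp(a_i)_{i<m}\mapsto\tp(a_{\sigma(i)})_{i<n}$
    satisfies $\sigma^*(p^{\fp(\eps)})=(\sigma^*p)^{\fp(\eps)}$.
  \item[(P3)] For every $r$ there is $r'$ such that, in $\tS_1(T)$,
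    $\nu(p)\leq r$ and $d_\fp(p,q)\leq r$ imply $\nu(q)\leq r'$.
  \end{enumerate}
\end{dfn}

\begin{rmk}
  This is the intrinsic form of the notion, as in
  \cite[Proposition~6.5]{Unbdd}.
  To see that no generality is lost, only the easy direction of that
  comparison is needed.
  The original definition asks for metrics satisfying (P1) such that
  each relation $d_\fp\leq\eps$ extends to a perturbation radius on the
  compact type spaces of the structures $M\cup\{\infty\}$, never
  relating $\infty$ to a finite point.
  Perturbation radii of bounded theories are characterised by the
  identity in (P2) \cite[Lemma~1.17]{Pert}, which then restricts to
  types of finite points.
  The types $q$ occurring in (P3) form a compact set avoiding
  $\tp(\infty)$, so their gauges are bounded.
\end{rmk}

Let us fix such a system.
The \emph{size} of a partial map $g$ between models of $T$ is
\begin{gather*}
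  |g|=\sup\bigl\{d_\fp\bigl(\tp(\bar a),\tp(g\bar a)\bigr)\colon
  \bar a\in\dom g\bigr\}.
\end{gather*}
Clearly $|hg|\leq|h|+|g|$, and $|g^{-1}|=|g|$ when $g$ is injective.
By (P1), the condition $|g|\leq\eps$ passes to pointwise limits and to
extensions by continuity.
The theory $T$ is \emph{$\fp$-$\aleph_0$-categorical} if for all
separable $M,N\models T$ and all $\eps>0$ there is a bijection $M\to N$
of size at most $\eps$.

\begin{lem}
  \label{lem:Maps}
  The following hold for partial maps from $\fM$ to itself.
  \begin{enumerate}
  \item If $d_\fp(\tp(\bar a),\tp(\bar b))=\eps<\infty$, then
    $\bar a\mapsto\bar b$ is a well defined injective map of size
    $\eps$.
  \item A finite map of finite size has an extension of the same size
    whose domain (or image) contains any given countable set.
  \item Let $X\subseteq\fM$ be bounded and $r\in\bR^+$.
    The images of points of $X$ under maps of size at most $r$ form a
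    bounded set.
    Moreover, for every $\eta>0$ there is $\delta>0$ such that, whenever
    $|g|\leq r$ and $x,y\in X\cap\dom g$,
    \begin{gather*}
      |g|\wedge d(x,y)\leq\delta
      \quad\Longrightarrow\quad
      \bigl|d(gx,gy)-d(x,y)\bigr|<\eta.
    \end{gather*}
  \end{enumerate}
\end{lem}
\begin{proof}
  By (P2), omitting, permuting or repeating coordinates does not
  increase $d_\fp$.
  For $\sigma\colon2\to1$, (P2) says that a type at finite distance from
  $\tp(aa)$ has the form $\tp(bb)$.
  This gives (i).
  For the inclusion $n\to n+1$, (P2) and saturation allow us to add one
  point to the domain of a finite map without changing its size.
  Repeating this, for the map or for its inverse, gives (ii).

  The first assertion of (iii) is (P3).
  For the second, let $\nu\leq s$ on $X$.
  The triples $(p,q,t)\in\tS_2(T)^2\times[0,r]$ such that
  \begin{gather*}
    \nu(p)\leq s,\qquad d_\fp(p,q)\leq t,\qquad
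    \bigl|d(x,y)^q-d(x,y)^p\bigr|\geq\eta
  \end{gather*}
  form a closed set on which the gauges are bounded, hence a compact
  set.
  On this set $t\neq0$ since $p\neq q$, and $d(x,y)^p\neq0$ by (i).
  So the continuous function $t\wedge d(x,y)^p$ exceeds some $\delta>0$
  there.
\end{proof}

The last item says two things about bounded sets: maps of bounded size
are uniformly equicontinuous, and maps of small size are almost
isometric.
It is the source of every estimate $o(1)$ below.

We can now describe the sets which appear in the criterion.
For $p=\tp(\bar b/\bar a)\in\tS_n(\bar a)$ and $\eps>0$, let
\begin{gather*}
  F_\eps(\bar b/\bar a)=
  \bigl\{\tp(\bar c/\bar a)\colon
  d\bigl(h(\bar b\bar a),\bar c\bar a\bigr)\leq\eps
  \text{ for some $h$ on $\bar b\bar a$ with $|h|\leq\eps$}\bigr\}.
\end{gather*}
By Lemma~\ref{lem:Maps}(i), the condition on $\bar c$ is that
$\bar c\bar a$ lie within $\eps$ of a tuple $\bar e$ whose type is in
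$\tp(\bar b\bar a)^{\fp(\eps)}$.
Thus $F_\eps(\bar b/\bar a)$ is the set denoted
$[p^{\fp(\eps)}(\bar x^\eps,\bar a^\eps)]$ in \cite{Pert,Unbdd}.
It is closed, being the projection of the set of all the corresponding
types $\tp(\bar c\bar e/\bar a)$, which is compact by (P1) and (P3).

\section{Generic distance matrices}
\label{sec:Generic}

\begin{prp}
  \label{prp:Sufficient}
  Assume that $F_\delta(c/\bar a)$ has non-empty interior in
  $\tS_1(\bar a)$ for every tuple $\bar a$, point $c$ and $\delta>0$.
  Then $T$ is $\fp$-$\aleph_0$-categorical.
\end{prp}
\begin{proof}
  Let $M,N\preceq\fM$ have countable dense subsets $A$ and $B$, and let
  $\eps>0$.
  For $\bar a\in A$, $c\in\fM$ and $\delta>0$, the points of $M$ whose
  type is interior to $F_\delta(c/\bar a)$ form a non-empty open set,
  which meets $A$.
  In other words, there are $a'\in A$ and a finite map $h$ such that
  \begin{equation}
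    \tag{$*$}\label{eq:Sat}
    |h|\leq\delta,\qquad d\bigl(h(c\bar a),a'\bar a\bigr)\leq\delta.
  \end{equation}
  The same holds with $B$ in place of $A$.

  Let $G$ be the set of maps $g\colon A\to\fM$ with $|g|<\eps$; it
  contains the inclusion.
  For $g\in G$ let $z_g(a,b)=d(ga,b)$, and let $Z$ be the closure of
  $\{z_g\colon g\in G\}$ in the Polish space $\bR^{A\times B}$.
  We claim that for $a\in A$, $b\in B$ and $\eta>0$, the open sets
  \begin{align*}
    U_{a,\eta}&=\{z\in Z\colon z(a,b')<\eta\text{ for some }b'\in B\},\\
    V_{b,\eta}&=\{z\in Z\colon z(a',b)<\eta\text{ for some }a'\in A\}
  \end{align*}
  are dense in $Z$.
  So fix $g\in G$ and tuples $\bar a\in A$, $\bar b\in B$, with $a$
  occurring in $\bar a$.
  We need $g'\in G$ such that $z_{g'}$ lies in the set in question and
  is as close as we wish to $z_g$ at the pairs $(a_i,b_j)$.
  Let $0<\delta<\eps-|g|$ tend to zero.
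  All the points in the estimates below stay in a bounded set
  independent of $\delta$, so Lemma~\ref{lem:Maps}(iii) applies.

  For $U_{a,\eta}$, apply \eqref{eq:Sat} in $B$ to the point $ga$ and
  the tuple $\bar b$, obtaining $b'$ and $h$.
  Extend $h$ to $g\bar a$, keeping its size.
  The map $\bar a\mapsto hg\bar a$ has size less than $\eps$, so it
  extends to some $g'\in G$.
  Then $d(g'a,b')\leq\delta$.
  Since $h$ moves $\bar b$ by at most $\delta$ and is almost isometric,
  \begin{gather*}
    d(g'a_i,b_j)=d(hga_i,hb_j)+o(1)=d(ga_i,b_j)+o(1).
  \end{gather*}

  For $V_{b,\eta}$, extend $g{\restriction}_{\bar a}$, keeping its size,
  to a map $g_0$ sending some point $c$ to $b$.
  Apply \eqref{eq:Sat} in $A$ to $c$ and $\bar a$, obtaining $a'$ and
  $h$.
  The map $h(c\bar a)\mapsto g_0(c\bar a)$ has size less than $\eps$.
  Extend it, keeping its size, to a map $g'$ whose domain contains $A$.
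  Since $a'\bar a$ is within $\delta$ of $h(c\bar a)$, equicontinuity
  gives
  \begin{gather*}
    d(g'a',b)=o(1),\qquad d(g'\bar a,g\bar a)=o(1).
  \end{gather*}
  Thus $g'{\restriction}_A$ is as required, and the claim is proved.

  By Baire's Theorem there is $z\in Z$ all of whose rows and columns
  have infimum zero.
  Write $z=\lim z_{g_k}$ with $g_k\in G$.
  For $a\in A$ and $\eta>0$ there is $b\in B$ with $z(a,b)<\eta$, and
  then $d(g_ka,b)<\eta$ for all large $k$.
  Hence $(g_ka)_k$ is a Cauchy sequence, and its limit $fa$ belongs to
  $N$.
  We obtain a map $f\colon A\to N$ with $|f|\leq\eps$ and
  $d(fa,b)=z(a,b)$.
  Its image is dense, since the columns of $z$ have infimum zero.
  By Lemma~\ref{lem:Maps}, $f$ is injective and both $f$ and $f^{-1}$
  preserve Cauchy sequences.
  Therefore $f$ extends by continuity to a bijection $M\to N$ of size at
  most $\eps$.
\end{proof}

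\section{Omitting types and the Ryll-Nardzewski theorem}
\label{sec:RN}

For the converse we compare two models, of which the first is generic.

\begin{lem}
  \label{lem:Omit}
  Let $F\subseteq\tS_n(\bar a)$ be nowhere dense.
  Then there is a separable $M\preceq\fM$ containing $\bar a$ such that
  $\{\bar c\in M^n\colon\tp(\bar c/\bar a)\notin F\}$ is dense in $M^n$.
\end{lem}
\begin{proof}
  The inverse limit of the spaces $\tS_k(\bar a)$ is Polish, and by
  saturation its points are the types over $\bar a$ of sequences
  $(c_i)_{i\in\bN}$ in $\fM$.
  Consider the following countably many conditions on such a type:
  \begin{enumerate}
  \item[(a)] For given $i_1<\dots<i_n$:
    $\tp(c_{i_1}\ldots c_{i_n}/\bar a)\notin F$.
  \item[(b)] For given $k$ and $\varphi$: if
    $\varphi(x,\bar a,c_{<k})>0$ has a solution in $\fM$, then some
    $c_j$ with $j\geq k$ is a solution.
  \end{enumerate}
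  Each condition (a) is comeagre, because coordinate projections are
  continuous and open.
  In (b), the premise is open by Lemma~\ref{lem:Logic}(ii) and the
  conclusion is open, so the condition is $G_\delta$.
  It is dense, since any initial segment of length at least $k$ can be
  followed by a solution, if there is one.

  Choose a sequence satisfying all the conditions, and let $C$ consist
  of its terms and those of $\bar a$.
  By (b), $C$ has witnesses, so $M=\overline C\preceq\fM$.
  Applying (b) to $2^{-\ell}\dotminus d(x,e)$, for $e\in C$ and large
  $k$, we see that every tail of the sequence is dense in $M$.
  The tuples occurring in (a) are therefore dense in $M^n$.
\end{proof}

\begin{prp}
  \label{prp:Necessary}
  If $T$ is $\fp$-$\aleph_0$-categorical, then every set
  $F_\eps(\bar b/\bar a)\subseteq\tS_n(\bar a)$ has non-empty interior.
\end{prp}
\begin{proof}
  Otherwise this closed set is nowhere dense, and we take $M$ as in
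  Lemma~\ref{lem:Omit}.
  Let $0<\delta<\eps/2$.
  For each tuple $\bar c$ of the same length as $\bar a$ choose, if
  possible, a map $g_{\bar c}$ on $\bar b\bar a$ such that
  \begin{gather*}
    |g_{\bar c}|\leq\delta,\qquad d(g_{\bar c}\bar a,\bar c)\leq\delta.
  \end{gather*}
  Let $C\subseteq\fM$ be a countable set which has witnesses and is
  closed under the partial function $\bar c\mapsto g_{\bar c}\bar b$.
  Then $N=\overline C$ is a separable model, so there is a bijection
  $f\colon M\to N$ with $|f|\leq\delta$.

  Take $\bar c\in C$ within $\delta$ of $f\bar a$.
  Since $f{\restriction}_{\bar a}$ extends to $\bar b$ with the same
  size, the map $g=g_{\bar c}$ is defined.
  We have $g\bar b\in N$ and $d(g\bar a,f\bar a)\leq2\delta$.
  Restrict $f^{-1}$ to the tuples $g\bar b$ and $f\bar a$, and extend
  the result to a map $u$ of size at most $\delta$ which is also defined
  on $g\bar a$.
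  Then $h=ug$ satisfies
  \begin{gather*}
    |h|\leq2\delta<\eps,\qquad h\bar b\in M,\qquad
    d(h\bar a,\bar a)=d(ug\bar a,uf\bar a)=o(1)
  \end{gather*}
  as $\delta\to0$.
  For small $\delta$, every tuple of $M$ within $\eps$ of $h\bar b$
  therefore has its type in $F_\eps(\bar b/\bar a)$.
  This contradicts the choice of $M$.
\end{proof}

We have obtained \cite[Theorem~6.9]{Unbdd}.
The bounded theorem is the special case in which the gauge vanishes.

\begin{thm}
  \label{thm:RN}
  For a complete countable unbounded theory $T$ with a perturbation
  system $\fp$, the following conditions are equivalent:
  \begin{enumerate}
  \item $T$ is $\fp$-$\aleph_0$-categorical.
  \item The interior of $[p^{\fp(\eps)}(\bar x^\eps,\bar a^\eps)]$ in
    $\tS_n(\bar a)$ is non-empty, for all $n\in\bN$, finite tuples
    $\bar a$, types $p\in\tS_n(\bar a)$ and $\eps>0$.
  \item Condition \textup{(ii)} holds for $n=1$.
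  \end{enumerate}
\end{thm}
\begin{proof}
  Proposition~\ref{prp:Necessary} gives (i)$\Rightarrow$(ii), the
  implication (ii)$\Rightarrow$(iii) is trivial, and
  Proposition~\ref{prp:Sufficient} gives (iii)$\Rightarrow$(i).
\end{proof}

\section{An application: Banach spaces}
\label{sec:Banach}

Now let $T$ be a complete theory of pure Banach spaces, the gauge being
the norm.
An \emph{$\eps$-isomorphism} is a linear bijection $f$ with
$\|f\|,\|f^{-1}\|\leq e^\eps$.
The \emph{Banach--Mazur distance} $d_{BM}(p,q)$ is the infimum of all
$\eps$ such that some $\eps$-isomorphism between models of $T$ sends a
realisation of $p$ to one of $q$.
It restricts to a distance on each fibre $\tS_n(\bar a)$.
The following is observed in \cite{Unbdd}; we supply a proof.

\begin{lem}
  The distance $d_{BM}$ is a perturbation system for $T$.
\end{lem}
\begin{proof}
  If $\eps_k\to\eps$, a non-principal ultra-product of
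  $\eps_k$-isomorphisms is an $\eps$-isomorphism.
  This proves (P1) and shows that a finite infimum is attained.
  In particular, $d_{BM}(p,q)=0$ only if $p=q$.
  Symmetry, (P3) and the inclusion $\subseteq$ in (P2) are clear.
  For the other inclusion, let an $\eps$-isomorphism $f\colon E\to E'$
  send a realisation $\bar e$ of $\sigma^*p$ to one of $q$.
  Passing to an ultra-power, we may assume that $E$ is
  $\aleph_1$-saturated.
  Then $p$ has a realisation $\bar a\in E$ with $a_{\sigma(i)}=e_i$ for
  all $i$, and $q=\sigma^*\tp(f\bar a)$.

  For the triangle inequality, let $f_i\colon E_i\to E_i'$ be
  $\eps_i$-isomorphisms for $i=1,2$, and let $\bar c_1\in E_1$ and
  $\bar c_2\in E_2$ have the same type.
  We must bound the distance between the types of $f_1\bar c_1$ and
  $f_2\bar c_2$.
  Again we may assume that both $E_i$ are $\aleph_1$-saturated.
  Enlarging its domain and its image in turn, extend
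  $\bar c_1\mapsto\bar c_2$ to a countable partial elementary map $u$
  such that $f_1(\dom u)$ and $f_2(\img u)$ have witnesses in $E_1'$ and
  $E_2'$.
  The closures of these two sets are models $D_1$ and $D_2$ of $T$.
  Being elementary, $u$ extends to a linear isometry of $f_1^{-1}D_1$
  onto $f_2^{-1}D_2$.
  Then $f_2uf_1^{-1}\colon D_1\to D_2$ is an
  $(\eps_1+\eps_2)$-isomorphism sending $f_1\bar c_1$ to $f_2\bar c_2$.
\end{proof}

For this system, a map of size at most $\eps$ changes the norm of each
linear combination by a factor between $e^{-\eps}$ and $e^\eps$, and so
extends linearly to the span of its domain.
In particular, the bijections of size at most $\eps$ between models are
exactly the $\eps$-isomorphisms.

Let $\tS_n^*(\bar a)\subseteq\tS_n(\bar a)$ consist of the types of
tuples which are linearly independent over $\Span(\bar a)$.
We recover \cite[Corollary~7.3]{Unbdd}.
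One direction uses a finite rank perturbation of the identity, as in the
original proof.
The other becomes immediate once we restrict to one variable.

\begin{cor}
  For a complete theory $T$ of pure Banach spaces, the following
  conditions are equivalent:
  \begin{enumerate}
  \item Any two separable models of $T$ are $\eps$-isomorphic for every
    $\eps>0$.
  \item For all $n$ and all finite $\bar a$, each Banach--Mazur ball of
    positive radius in $\tS_n^*(\bar a)$ has non-empty interior in the
    logic topology of $\tS_n^*(\bar a)$.
  \end{enumerate}
\end{cor}
\begin{proof}
  Assume (ii), and let us check condition (iii) of Theorem~\ref{thm:RN}.
  If $b\in\Span(\bar a)$, then $F_\eps(b/\bar a)$ contains the non-empty
  open set $[\|x-b\|<\eps]$.
  Otherwise it contains a Banach--Mazur ball of $\tS_1^*(\bar a)$.
  This suffices, because $\tS_1^*(\bar a)$ is open: its complement
  consists of the types of points of $\Span(\bar a)$, and so meets each
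  set $[\|x\|\leq r]$ in a compact set.

  Assume (i), and let $p=\tp(\bar b/\bar a)\in\tS_n^*(\bar a)$ and
  $\eps>0$.
  By Theorem~\ref{thm:RN}, it is enough to show that for small $\delta$
  the set $F_\delta(\bar b/\bar a)$ is contained in the ball of radius
  $\eps$ around $p$ in $\tS_n^*(\bar a)$.
  Let $h$ witness that
  $q=\tp(\bar c/\bar a)\in F_\delta(\bar b/\bar a)$, and extend $h$
  linearly to $V=\Span(\bar b\bar a)$.
  Since $\bar b$ is independent over $\bar a$, there is a linear map
  $u\colon V\to\fM$ sending $\bar b\bar a$ to $\bar c\bar a$.
  We have $\|u-h\|\leq K\delta$, where $K$ depends only on
  $\bar b\bar a$.
  An Auerbach basis and the Hahn--Banach Theorem give a projection $P$
  of $\fM$ onto $hV$ with $\|P\|\leq\dim V$.
  Let $S=(u-h)h^{-1}P$, so that
  \begin{gather*}
    (I+S)h=u,\qquad \|S\|\leq t:=K\delta e^\delta\dim V.
  \end{gather*}
  When $t<1$, the operator $I+S$ is a $(-\log(1-t))$-isomorphism of
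  $\fM$ onto itself.
  Hence $u$ is injective, so $q\in\tS_n^*(\bar a)$, and
  $d_{BM}(p,q)\leq\delta-\log(1-t)$.
  This bound does not depend on $q$, and is less than $\eps$ for small
  $\delta$.
\end{proof}

\begin{thebibliography}{HMT21}

\bibitem[Ben08a]{Unbdd}
I.~Ben Yaacov,
\emph{Continuous first order logic for unbounded metric structures},
J. Math. Log. \textbf{8} (2008), 197--223, arXiv:0903.4957.

\bibitem[Ben08b]{Pert}
I.~Ben Yaacov,
\emph{On perturbations of continuous structures},
J. Math. Log. \textbf{8} (2008), 225--249, arXiv:0802.4388.

\bibitem[Ben15]{Fraisse}
I.~Ben Yaacov,
\emph{Fra\"iss\'e limits of metric structures},
J. Symb. Log. \textbf{80} (2015), 100--115, arXiv:1203.4459.

\bibitem[Han20]{Hanson}
J.~Hanson,
\emph{Approximate categoricity in continuous logic},
arXiv:2011.00589.

\bibitem[HMT21]{HMT}
A.~Hallb\"ack, M.~Malicki and T.~Tsankov,
\emph{Continuous logic and Borel equivalence relations},
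arXiv:2109.08559.

\bibitem[Usp08]{Uspenskij}
V.~V. Uspenskij,
\emph{On subgroups of minimal topological groups},
Topology Appl. \textbf{155} (2008), 1580--1606.

\end{thebibliography}

\end{document}
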